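\documentclass[a4paper]{amsart}

\usepackage{amssymb, amsmath}
\usepackage[noend]{algorithmic}
\usepackage[ruled]{algorithm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{excont}{Example \ref{run} (continued)}

\begin{document}

\title[Tsen's Condition without Normic Forms]{Tsen's Condition without Normic Forms\\-- Unequal Degrees over Strongly $C_i$ Fields --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we show that every strongly $C_i$ field satisfies Tsen's condition $T_i$: polynomials without constant term, of degrees $d_1,\dots,d_r$, in more than $d_1^i+\dots+d_r^i$ variables have a non-trivial common zero. Lang proved this in 1952 for fields with normic forms of order $i$ in all degrees, and Nagata removed that hypothesis in 1957 for equal degrees. We remove it for arbitrary degrees, and we also allow arbitrary positive weights on the variables. It follows that the Tsen rank of a field is determined by single equations. For fields that are only assumed to be $C_i$, we prove the corresponding statement on forms when the degrees are powers of one integer. For forms of arbitrary degrees we obtain a reduction, but not a solution.
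\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over many fields a polynomial equation has a solution as soon as the number of variables is large compared with the degree. The classical instances are finite fields \cite{Ch} and function fields over an algebraically closed field \cite{Ts}. This phenomenon has been axiomatized in two ways. Tsen \cite{Ts} works with systems. A field is $T_i$ if polynomials without constant term, of degrees $d_1,\dots,d_r$, in $n$ variables have a non-trivial common zero whenever
\begin{equation}\label{eqn.Tsen}
n > d_1^i+\dots+d_r^i .
\end{equation}
Lang \cite{La} works with one equation. A field is \emph{strongly $C_i$} if this holds for $r=1$, and it is \emph{$C_i$} if this holds for a single form.

It is natural to ask whether one equation already controls systems. Lang \cite[Thm.~4]{La} showed that it does if the field has \emph{normic forms} of order $i$ in every degree $d$, {\it i.e.}, forms of degree $d$ in $d^i$ variables with only the trivial zero. Nagata \cite{Na} proved that no normic forms are needed when $d_1=\dots=d_r$. For a strongly $C_i$ field this gives the bound $r\max_j d_j^i$ in place of \eqref{eqn.Tsen}. We are not aware of a later improvement. For strongly $C_i$ fields Lang's theorem is still stated with its original hypothesis in \cite[\S 2]{SW}. For forms over $C_i$ fields the question is recorded as open in \cite[Chp.~5]{Pf}, \cite[\S 5]{CT} and \cite[\S 1.1.4]{Wi}. A comparison of the two sets of axioms can be found in \cite[Chp.~27]{Lo}. Normic forms are also the usual tool for equations in weighted variables, see \cite[\S IV.6]{Ko}.

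Our aim is to settle the question for strongly $C_i$ fields: \emph{a field is strongly $C_i$ if and only if it is $T_i$}. In fact, if the variables have positive weights $w_1,\dots,w_n$ and the $d_j$ are weighted degrees, then a non-trivial zero exists whenever
\[
w_1^i+\dots+w_n^i > d_1^i+\dots+d_r^i .
\]
In Section~\ref{sec.Concept} we attach a real exponent to every field and state the result in these terms. Section~\ref{sec.Method} contains the proof. Like Artin, Lang and Nagata, we substitute a hypothetical counterexample into itself. The new point is to run many copies of it at many scales of degree at once, so that the counterexample itself does the work of the missing normic forms. Section~\ref{sec.Consequences} derives consequences for the Tsen rank, for Newton polytopes and for Diophantine inequalities, and then treats forms over $C_i$ fields. There our results are partial, and Section~\ref{sec.Conclusion} says what remains open. An appendix proves the theorem of Lang and Nagata in the version that we use.

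We use the following conventions. The letter $K$ denotes a field of any characteristic and $\alpha\ge 0$ a real number. The properties $C_\alpha$, strongly $C_\alpha$ and $T_\alpha$ are defined as above, with $\alpha$ in place of $i$. A \emph{system} is a finite list $F=(f_1,\dots,f_r)$ of polynomials in $K[x_1,\dots,x_n]$ with $n\ge1$. For $w\in\R_{>0}^n$ we write $\deg_w f\le d$ if every monomial $x_1^{e_1}\cdots x_n^{e_n}$ occurring in $f$ satisfies $\sum_k e_kw_k\le d$. If equality holds for all these monomials, then $f$ is \emph{$w$-homogeneous} of degree $d$. In particular, the zero polynomial satisfies every degree bound and is homogeneous of every degree.

\section{The Exponent of a Field}\label{sec.Concept}

It is convenient to study the systems that have no non-trivial solution.

\begin{dfn}[Anisotropic Systems]
A system in $n$ variables is \emph{anisotropic} if its set of common zeros in $K^n$ is exactly $\{0\}$.
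\end{dfn}

The members of an anisotropic system have no constant term. The system stays anisotropic when some, but not all, variables are set to zero. Anisotropic systems in disjoint sets of variables can be joined to a single anisotropic system.

\begin{dfn}[Exponent]
For real $d\ge1$ let $u(d)$ be the supremum of the number of variables of a single anisotropic polynomial over $K$ of degree at most $d$. The \emph{exponent} of $K$ is
\[
\tau(K):=\liminf_{d\to\infty}\frac{\log u(d)}{\log d}\in[0,\infty].
\]
\end{dfn}

The field $K$ is strongly $C_\alpha$ iff $u(d)\le d^\alpha$ for all $d$, and then $\tau(K)\le\alpha$. The latter condition looks weaker, since it tolerates a factor $d^{o(1)}$ and concerns only some unbounded sequence of degrees. It is nevertheless all that we need.

\begin{thm}[Weighted Tsen Inequality]\label{thm.Main}
Assume $\tau(K)\le\alpha$, which holds if $K$ is strongly $C_\alpha$. Let $w_1,\dots,w_n$ and $d_1,\dots,d_r$ be positive real numbers with
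\begin{equation}\label{eqn.Main}
\sum_{k=1}^n w_k^\alpha>\sum_{j=1}^r d_j^\alpha .
\end{equation}
Then any polynomials $f_1,\dots,f_r\in K[x_1,\dots,x_n]$ without constant term and with $\deg_w f_j\le d_j$ have a common zero in $K^n\setminus\{0\}$.
\end{thm}

The proof occupies the next section. It cannot proceed by constructing the forms that Lang requires, because they need not exist.

\begin{ex}
Let $K$ be the union of the fields $\F_{p^m}$ with $m$ odd. It is strongly $C_1$ by Chevalley's theorem. The degree of every finite extension of $K$ is a power of $2$, so a binary form of odd degree has a linear factor. Hence $K$ has no normic form of order $1$ in any odd degree $d>1$.
\end{ex}

\section{The Substitution Method}\label{sec.Method}

We start from an anisotropic system that satisfies \eqref{eqn.Main}. From it we build anisotropic systems that have a common degree bound and very few equations per variable. These will contradict the theorem of Lang and Nagata (Theorem~\ref{thm.LN}).

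\subsection{Preparing the System}

First we move all weights and degrees into one geometric progression.

\begin{dfn}[Profiles]
Let $F=(f_1,\dots,f_r)$ be a system in $n$ variables. A \emph{profile} of $F$ is a triple $(q,a,b)$ with $q>1$ real, $a\in\Z^n$ and $b\in\Z^r$, such that
\[
\deg_w f_j\le q^{b_j}\quad\text{for all $j$, where } w=(q^{a_1},\dots,q^{a_n}).
\]
The profile is \emph{exact} if $q$ is an integer and each $f_j$ is $w$-homogeneous of degree $q^{b_j}$. It has a \emph{surplus} at a real number $z>0$ if $\sum_k z^{a_k}>\sum_j z^{b_j}$.
\end{dfn}

\begin{lem}[Rounding]\label{lem.Round}
Assume that $\deg_wf_j\le d_j$ for all $j$ and that \eqref{eqn.Main} holds. Then $F$ has a profile $(q,a,b)$ with a surplus at some rational number $z>q^\alpha$.
\end{lem}
\begin{proof}
Choose $q>1$ such that $\sum_k w_k^\alpha>q^{2\alpha}\sum_j d_j^\alpha$. Put $a_k:=\lfloor\log_q w_k\rfloor$ and $b_j:=\lceil\log_q d_j\rceil$. The weights have been rounded down and the degree bounds up, so $(q,a,b)$ is a profile. Moreover
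\[
\sum_k q^{\alpha a_k}\ge q^{-\alpha}\sum_k w_k^\alpha>q^{\alpha}\sum_j d_j^\alpha\ge\sum_j q^{\alpha b_j}.
\]
Thus there is a surplus at $q^\alpha$, and by continuity at every sufficiently close number.
\end{proof}

A surplus compares all variables with all equations. Our construction needs the same comparison below every threshold.

\begin{dfn}[Adapted Profiles]
For a profile $(q,a,b)$, a number $z>0$ and an integer $h\ge0$ put
\[
A_h:=\sum_{k\,:\,a_k\le h}z^{a_k},\qquad B_h:=\sum_{j\,:\,b_j\le h}z^{b_j}.
\]
The profile is \emph{adapted to $z$} if all $a_k$ and $b_j$ are non-negative and $B_h<A_h$ for every $h\ge0$.
\end{dfn}

\begin{lem}[Truncation]\label{lem.Trunc}
Let $F$ be anisotropic, with a profile $(q,a,b)$ that has a surplus at $z$. Then there is an anisotropic system with a profile $(q,a',b')$ adapted to $z$. If the first profile is exact, then so is the second.
\end{lem}
\begin{proof}
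For $h\in\Z$ consider the tail sum
\[
S_h:=\sum_{k\,:\,a_k\ge h}z^{a_k}-\sum_{j\,:\,b_j\ge h}z^{b_j}.
\]
It is positive for $h\ll0$ and zero for $h\gg0$. Let $g$ be the largest integer with $S_g>0$. Set all variables $x_k$ with $a_k<g$ to zero. At least one variable remains because $S_g>0$, so the system stays anisotropic.

Every non-constant monomial in the remaining variables has weight at least $q^g$. The $f_j$ have no constant term, so those with $b_j<g$ have become identically zero, and we delete them. Now subtract $g$ from the remaining $a_k$ and $b_j$. This divides all weights and degrees by $q^g$. We obtain a profile with non-negative entries, and exactness is preserved. For this profile and every $h\ge0$ we have
\[
A_h-B_h=z^{-g}\,(S_g-S_{g+h+1})>0,
\]
because $S_{g+h+1}\le0$ by the choice of $g$.
\end{proof}

Only finitely many different pairs $(A_h,B_h)$ occur. For an adapted profile we can therefore fix a rational number $\theta$ with
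\begin{equation}\label{eqn.Theta}
0<\theta<1\qquad\text{and}\qquad B_h\le\theta A_h\quad\text{for all } h\ge0 .
\end{equation}

\begin{ex}\label{run}
Let $\alpha=1$. Consider two equations of weighted degrees $2$ and $8$, in seven variables of weight $1$ and one variable of weight $4$. Then \eqref{eqn.Main} reads $11>10$. We take $q=2$, $a=(0,\dots,0,2)$, $b=(1,3)$ and $z=2.1$. For $h=0,1,2$ and for $h\ge3$ the pairs $(A_h,B_h)$ are
\[
(7,\,0),\qquad(7,\,2.1),\qquad(11.41,\,2.1),\qquad(11.41,\,11.361).
\]
So the profile is already adapted, and $\theta=0.996$ satisfies \eqref{eqn.Theta}.
\end{ex}

\subsection{Working at Many Scales}\label{sec.Scales}

Let $F$ be anisotropic, with a profile $(q,a,b)$ adapted to a rational number $z>1$. Fix $\theta$ as in \eqref{eqn.Theta}, and let $H$ be the maximum of all $a_k$ and $b_j$.

\begin{dfn}[Copies, Slots and Outputs]
Let $t\ge0$ be an integer. A \emph{copy of $F$ of level $t$} has $n$ \emph{slots} and $r$ \emph{outputs}. Its $k$-th slot has \emph{height} $t+a_k$ and its $j$-th output has \emph{height} $t+b_j$. When the slots are filled with polynomials $p_1,\dots,p_n$, the $j$-th output is the polynomial $f_j(p_1,\dots,p_n)$.
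\end{dfn}

\begin{lem}[Heights Bound Degrees]\label{lem.Degrees}
Assume that, for every $h$, each slot of height $h$ of a copy contains a polynomial without constant term and of degree at most $q^h$. Then the same holds for each output of height $h$. If the profile is exact, the analogous statement holds for forms of degree exactly $q^h$.
\end{lem}
\begin{proof}
A monomial $\prod_kx_k^{e_k}$ of $f_j$ is not constant and satisfies $\sum_ke_kq^{a_k}\le q^{b_j}$. Hence $\prod_kp_k^{e_k}$ has no constant term, and its degree is at most $\sum_ke_kq^{t+a_k}\le q^{t+b_j}$. In the exact case it is a form of degree $\sum_ke_kq^{t+a_k}=q^{t+b_j}$.
\end{proof}

The plan is to take a number of copies of level $t$ proportional to $z^{-t}$, for $0\le t\le L$, and to feed outputs into slots of the same height. Since the profile is adapted, there are more slots than outputs at every height up to $L$. Only the few outputs above height $L$ then have to be kept as equations. We must, however, avoid feeding a copy back into itself.

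\begin{excont}
The first output of a copy of level $t$ has height $t+1$. It fits into the heavy slot of a copy of level $t-1$. The second output of that copy has height $t+2$ and fits into the heavy slot of the first copy. With such a cycle we could not deduce the vanishing of the variables from that of the equations.
\end{excont}

We therefore arrange the copies in \emph{rounds}, each of which feeds only the next one. By \eqref{eqn.Theta} the rounds may shrink by the factor $\theta$. So all rounds together produce only boundedly many times as many equations as the first one.

\subsection{The Construction}

The following procedure carries out this plan. The data $(q,a,b)$, $z$, $\theta$ and $H$ are those of Section~\ref{sec.Scales}.

\begin{algorithm}[H]
\caption{$\texttt{Amplify}(F,L)$}\label{alg.Amplify}
\begin{algorithmic}[1]
\REQUIRE An anisotropic system $F$ with an adapted profile, and an integer $L\ge0$.
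\ENSURE An anisotropic system of polynomials of degree at most $q^{L+H}$.
\STATE Choose an integer $R\ge1$ with $\theta^R\le z^{-L-1}$;
\STATE Choose an integer $M\ge1$ such that $m_{\nu,t}:=M\theta^\nu z^{-t}$ is an integer for all $0\le\nu\le R$ and $0\le t\le L$;
\FOR{$\nu=0,\dots,R$}
\STATE Let round $\nu$ consist of $m_{\nu,t}$ copies of $F$ of level $t$, for each $0\le t\le L$;
\ENDFOR
\STATE Fill every slot of round $0$ with a new variable;
\FOR{$\nu=0,\dots,R-1$}
\STATE Put the outputs of round $\nu$ of height at most $L$ into distinct slots of round $\nu+1$, preserving heights;
\STATE Fill the other slots of round $\nu+1$ with $0$;
\ENDFOR
\STATE \textbf{return} the list of all outputs that have not been put into a slot;
\end{algorithmic}
\end{algorithm}

The choice in line~2 is possible because $\theta$ and $z$ are rational. Line~7 is justified by the first part of the next lemma.

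\begin{lem}[Correctness]\label{lem.Correct}
There are enough slots in line~7. The returned system is anisotropic, and its members have degree at most $q^{L+H}$.
\end{lem}
\begin{proof}
Let $0\le h\le L$. The $j$-th output of a copy has height $h$ iff the copy has level $h-b_j$. Since $b_j\ge0$ and $h\le L$, this level occurs iff $b_j\le h$. So the number of outputs of height $h$ in round $\nu$ is
\[
\sum_{j\,:\,b_j\le h}m_{\nu,h-b_j}=M\theta^\nu z^{-h}B_h .
\]
In the same way, round $\nu+1$ has $M\theta^{\nu+1}z^{-h}A_h$ slots of height $h$. By \eqref{eqn.Theta} this is enough.

All heights are non-negative, so a variable placed in a slot of height $h$ has degree $1\le q^h$. By Lemma~\ref{lem.Degrees} and induction on $\nu$, every output of height $h$ has no constant term and has degree at most $q^h$. No height exceeds $L+H$, which gives the degree bound.

Now let $\xi$ be a common zero over $K$ of the returned polynomials. We show by descending induction on $\nu$ that the contents of all slots of round $\nu$ vanish at $\xi$. Each output of round $\nu$ has either been returned or been put into a slot of round $\nu+1$, and for $\nu=R$ only the first case occurs. In both cases the output vanishes at $\xi$. So for each copy in round $\nu$, the values of its slots at $\xi$ form a zero of $F$ in $K^n$. Since $F$ is anisotropic, these values are all zero. The case $\nu=0$ says that $\xi=0$.
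\end{proof}

\begin{lem}[Counting Equations]\label{lem.Count}
Let the returned system have $s$ members and $m$ variables. Then
\[
s\le C z^{-L}m,\qquad\text{where } C:=\frac{2rz^H}{(z-1)(1-\theta)} .
\]
\end{lem}
\begin{proof}
Round $0$ contains $M$ copies of level $0$, so $m\ge M$. An output returned from a round $\nu<R$ has height greater than $L$, hence belongs to a copy of level $t\ge L-H+1$. The number of these outputs is at most
\[
r\sum_{\nu\ge0}\ \sum_{t\ge L-H+1}M\theta^\nu z^{-t}=\frac{rMz^{H-L}}{(z-1)(1-\theta)} .
\]
The number of outputs of round $R$ is at most
\[
r\sum_{t\ge0}M\theta^Rz^{-t}=\frac{rM\theta^Rz}{z-1}\le\frac{rMz^{-L}}{z-1}.
\]
Each of these two bounds is at most $\tfrac12Cz^{-L}M$.
\end{proof}

\begin{cor}[Amplification]\label{cor.Amplify}
Let $F$ be anisotropic, with a profile $(q,a,b)$ that has a surplus at a rational number $z>1$. Then there are a constant $C$ and an integer $H\ge0$ with the following property. For every integer $L\ge0$ there is an anisotropic system of $s$ polynomials of degree at most $q^{L+H}$ in $m$ variables with $s\le Cz^{-L}m$. If the profile is exact, the polynomials can be taken to be forms of degree $q^{L+H}$.
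\end{cor}
\begin{proof}
By Lemma~\ref{lem.Trunc} we may assume that the profile is adapted to $z$. The first assertion then follows from Lemmas~\ref{lem.Correct} and~\ref{lem.Count}.

In the exact case we make two changes to Algorithm~\ref{alg.Amplify}. In line~5 we fill a slot of height $h$ with the $q^h$-th power of a new variable. By Lemma~\ref{lem.Degrees}, every output of height $h$ is then a form of degree $q^h$. In line~9 we raise each returned output of height $h$ to the power $q^{L+H-h}$. A power vanishes only if its base does, so the proof of anisotropy is unchanged, and so is the count.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.Main}]
Suppose that $(f_1,\dots,f_r)$ is anisotropic. By Lemma~\ref{lem.Round} it has a profile with a surplus at a rational number $z>q^\alpha\ge1$. Apply Theorem~\ref{thm.LN}(1) to the systems of Corollary~\ref{cor.Amplify}. For every $L$ this gives
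\[
m\le s\,q^{\alpha(L+H)}\le Cq^{\alpha H}\left(\frac{q^\alpha}{z}\right)^{L}m .
\]
Since $m\ge1$ and $C$ and $H$ do not depend on $L$, this is false for large $L$.
\end{proof}

\begin{rem}[Origin of the Multiplicities]
Choosing the multiplicities $z^{-t}$ according to the characteristic function $\sum_kz^{a_k}-\sum_jz^{b_j}$ is analogous to Shannon's treatment of channels whose symbols have unequal durations \cite[\S 1]{Sh}. The logarithm of a degree plays the role of a duration.
\end{rem}

\section{Consequences for Polynomials and Forms}\label{sec.Consequences}

\subsection{The Tsen Rank}

The \emph{Tsen rank} of $K$ is the least integer $i\ge0$ such that $K$ is $T_i$, or $\infty$ if there is none.

\begin{cor}[One Equation Suffices]\label{cor.Equiv}
The following are equivalent.
\begin{enumerate}
\item $K$ is $T_\alpha$.
\item $K$ is strongly $C_\alpha$.
\item $\tau(K)\le\alpha$.
\end{enumerate}
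Moreover, $\log u(d)/\log d$ converges to $\tau(K)$, and the Tsen rank of $K$ is $\lceil\tau(K)\rceil$.
\end{cor}
\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) hold by definition, and (3)$\Rightarrow$(1) is Theorem~\ref{thm.Main} with all weights equal to $1$. This gives the formula for the Tsen rank. If $\tau(K)$ is finite, then (2) with $\alpha=\tau(K)$ gives $u(d)\le d^{\tau(K)}$ for all $d$, so the lower limit is a limit. If $\tau(K)=\infty$, this is automatic.
\end{proof}

\subsection{Newton Polytopes and Inequalities}

For $\alpha=1$ the freedom in the choice of weights has a geometric meaning. Write $\Delta(f)\subset\R^n$ for the convex hull of the exponents occurring in a non-zero polynomial $f$. Over finite fields the next statement follows from the work of Adolphson and Sperber \cite{AS}.

\begin{cor}[Newton Polytope Criterion]
Let $K$ be strongly $C_1$, and let $f_1,\dots,f_r$ be non-zero polynomials without constant term. Assume that the Minkowski sum $\Delta:=\Delta(f_1)+\dots+\Delta(f_r)$ contains no point all of whose coordinates are at least $1$. Then $f_1,\dots,f_r$ have a non-trivial common zero.
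\end{cor}
\begin{proof}
The compact convex set $\Delta$ is disjoint from the closed convex set $Q:=(1,\dots,1)+\R_{\ge0}^n$. So there is $w\in\R^n$ with $\max_{y\in\Delta}w\cdot y<\inf_{y\in Q}w\cdot y$. The infimum is therefore finite, which forces $w\in\R_{\ge0}^n$, and it equals $\sum_kw_k$. Hence
\[
\sum_j\ \max_{y\in\Delta(f_j)}w\cdot y<\sum_kw_k .
\]
This strict inequality survives a small change of $w$ that makes all $w_k$ positive. Then the numbers $d_j:=\max_{y\in\Delta(f_j)}w\cdot y$ are positive, and Theorem~\ref{thm.Main} applies.
\end{proof}

Spencer and Wooley \cite{SW} solved Diophantine inequalities over $K[t]$ by comparing coefficients and applying the theorems of Lang and Nagata. Their argument now works for all degrees and weights without normic forms.

\begin{cor}[Diophantine Inequalities]
Let $K$ be strongly $C_\alpha$. Let $f_1,\dots,f_r$ be polynomials in $n$ variables over $K((1/t))$, without constant term and with $\deg_wf_j\le d_j$, where all $w_k$ and $d_j$ are positive. Assume $\sum_kw_k^{\alpha+1}>\sum_jd_j^{\alpha+1}$. Then for every integer $e\ge0$ there is a non-zero $x\in K[t]^n$ with $\deg_tf_j(x)<-e$ for all $j$.
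\end{cor}
\begin{proof}
Let $c\ge0$ bound the $t$-degrees of the coefficients of all $f_j$. For $T>0$ put $x_k:=\sum_{0\le l\le w_kT}y_{kl}t^l$ and give the unknown $y_{kl}$ the weight $w_k$. For each $k$ there are more than $w_kT$ unknowns. The condition on $f_j(x)$ is the vanishing of at most $d_jT+c+e+1$ coefficients. Each of them is a polynomial over $K$ in the $y_{kl}$, without constant term and of weighted degree at most $d_j$. For large $T$ we have $\sum_kw_kT\,w_k^\alpha>\sum_j(d_jT+c+e+1)\,d_j^\alpha$, and Theorem~\ref{thm.Main} applies.
\end{proof}

\subsection{Forms over $C_\alpha$ Fields}

If $K$ is only known to be $C_\alpha$, then all substitutions have to preserve homogeneity, and we may no longer round degrees. Everything else in Section~\ref{sec.Method} remains available.

\begin{thm}[Degrees in a Geometric Progression]\label{thm.Forms}
Let $K$ be $C_\alpha$ and let $q\ge2$ be an integer. Let $f_1,\dots,f_r$ be $w$-homogeneous of degrees $d_1,\dots,d_r$, where all $w_k$ and $d_j$ belong to $\{1,q,q^2,\dots\}$. If \eqref{eqn.Main} holds, then the $f_j$ have a non-trivial common zero.
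\end{thm}
\begin{proof}
The system has an exact profile with a surplus at $q^\alpha$, hence also at some rational $z>q^\alpha$. If it were anisotropic, Corollary~\ref{cor.Amplify} would give anisotropic systems of $s$ forms of degree $q^{L+H}$ in $m$ variables with $s\le Cz^{-L}m$. For large $L$ this contradicts the inequality $m\le s\,q^{\alpha(L+H)}$ of Theorem~\ref{thm.LN}(2).
\end{proof}

For arbitrary degrees, a simpler form of the method shows that the sharp bound follows from a crude one.

\begin{thm}[Reduction to a Common Degree Bound]\label{thm.Reduction}
The following are equivalent for a field $K$.
\begin{enumerate}
\item Every anisotropic system of forms of positive degrees $d_1,\dots,d_r$ in $n$ variables satisfies $n\le\sum_jd_j^\alpha$.
\item Every such system satisfies $n\le r\max_jd_j^\alpha$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2). Assume (2), and let $(f_1,\dots,f_r)$ be an anisotropic system of forms with $n>\sum_jd_j^\alpha$. Restricting to the kernel of a linear form removes one equation and at most one variable, so it preserves this inequality. We may thus assume $d_j\ge2$ for all $j$. Put $d:=\max_jd_j$ and choose $\beta>\alpha$ with $n\ge\sum_jd_j^\beta$.

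For real $D\ge1$ let $\rho(D)$ be the infimum of $s/m$ over all anisotropic systems of $s$ forms of positive degrees at most $D$ in $m$ variables. Then $D^{-\alpha}\le\rho(D)\le1$, where the first inequality comes from (2). We claim that
\begin{equation}\label{eqn.Rec}
n\,\rho(D)\le\sum_j\rho(D/d_j)\qquad\text{for } D\ge d .
\end{equation}
For each $j$ take an anisotropic system $G_j$ of $s_j$ forms of degrees at most $D/d_j$. Joining copies of $G_j$ in disjoint variables does not change its ratio, so we may assume that all $G_j$ have the same number $m$ of variables. Take $m$ blocks $x^{(1)},\dots,x^{(m)}$ of $n$ variables, and join the systems
\[
G_j\bigl(f_j(x^{(1)}),\dots,f_j(x^{(m)})\bigr),\qquad 1\le j\le r .
\]
The result consists of $\sum_js_j$ forms of degrees at most $D$ in $nm$ variables. At a common zero all $f_j(x^{(l)})$ vanish, and hence all $x^{(l)}$ vanish. So $n\rho(D)\le\sum_js_j/m$, and taking infima proves \eqref{eqn.Rec}.

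Now $\rho(D)\le(d/D)^\beta$ holds for $1\le D\le d$ because $\rho\le1$. It follows for all $D$ by induction on $\lfloor\log_2D\rfloor$, since $d_j\ge2$ and
\[
\rho(D)\le\frac1n\sum_j\left(\frac{d\,d_j}{D}\right)^\beta\le\left(\frac dD\right)^\beta .
\]
For large $D$ this contradicts $\rho(D)\ge D^{-\alpha}$.
\end{proof}

\section{Conclusion}\label{sec.Conclusion}

We have shown that Tsen's condition $T_i$ and Lang's strong condition $C_i$ define the same class of fields, and that these fields also satisfy the weighted inequality. The proof uses nothing about the field beyond an asymptotic bound for single equations.

The question for forms of arbitrary degrees over a field that is merely $C_i$ is not settled here. By Theorem~\ref{thm.Reduction}, what is missing is exactly the extension of Theorem~\ref{thm.LN}(2) from forms of \emph{equal} degree $D$ to forms of degrees \emph{at most} $D$. Our substitutions bring all degrees into an interval of bounded ratio, but in general they do not make them equal. A positive answer would also follow if every $C_i$ field were strongly $C_i$. By Corollary~\ref{cor.Equiv}, that assertion is now equivalent to the equality, for all fields, of the Tsen rank and the Diophantine dimension, {\it i.e.}, the least integer $i$ for which the field is $C_i$.

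\appendix
\section{Systems with a Common Degree}

For integral $\alpha$ and (strongly) $C_\alpha$ fields the following is the theorem of Lang and Nagata \cite{La,Na}, whose proof rests on a substitution due to Artin. We repeat their argument to confirm that it covers real exponents and the asymptotic hypothesis.

\begin{thm}[Theorem of Lang--Nagata]\label{thm.LN}
Let $G$ be an anisotropic system of $s$ polynomials in $m$ variables over $K$, and let $D\ge1$ be real. Then $m\le sD^\alpha$ in each of the following cases.
\begin{enumerate}
\item $\tau(K)\le\alpha$, and the members of $G$ have degree at most $D$.
\item $K$ is $C_\alpha$, and the members of $G$ are forms of the same degree $D$.
\end{enumerate}
\end{thm}
\begin{proof}
If $K$ is algebraically closed, then the zero set $\{0\}$ of $G$ has dimension at least $m-s$ by Krull's theorem. Hence $m\le s\le sD^\alpha$.

Otherwise, homogenizing an irreducible polynomial of degree at least $2$ gives an anisotropic binary form $N$. If $P$ is an anisotropic form, then so is $N(P(y),P(y'))$, in twice as many variables. Thus there are anisotropic forms in arbitrarily many variables.

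Suppose that $m>sD^\alpha$, and note that $s\ge1$. In case (1) we may increase $D$ slightly and assume $D>1$. Choose $\lambda$ with $D^\alpha<\lambda<m/s$, so that $\lambda>1$. There is $l_0\ge1$ such that $m\lfloor l/s\rfloor\ge\lambda l$ for all $l\ge l_0$. Let $P$ be an anisotropic polynomial in $l\ge l_0$ variables. Substitute into $P$ the members of $\lfloor l/s\rfloor$ copies of $G$ in disjoint variables, and set the unused arguments to zero. The result is anisotropic, has at least $\lambda l$ variables, and has degree at most $D\deg P$. In case (2) it is a form if $P$ is.

Start with an anisotropic form of degree $e$ in at least $l_0$ variables and repeat this step $k$ times. We obtain an anisotropic polynomial of degree at most $eD^k$ in at least $\lambda^k$ variables.

In case (2) it is a form, so $\lambda^k\le e^\alpha D^{\alpha k}$. This is false for large $k$. In case (1) take any $d\ge e$ and put $k:=\lfloor\log(d/e)/\log D\rfloor$. Then $u(d)\ge\lambda^k$. Letting $d\to\infty$ gives $\tau(K)\ge\log\lambda/\log D>\alpha$, again a contradiction.
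\end{proof}

\end{document}
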